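\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[linesnumbered,noend,ruled,vlined]{algorithm2e}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Opt}{{\rm Opt}}
\newcommand{\blk}{{\rm blk}}

\title{General Factors in Logarithmically Many Rounds of Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The general factor problem asks for a subgraph in which the degree of every vertex $v$ belongs to a prescribed list $B(v)$.
It is polynomially solvable when no list has a gap of length more than one, but local gadgets reduce it to matching only when every list is an interval or a parity interval.
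We study how much harder than matching the problem is when $k$ of the lists are of neither type.
We show that $O(\log k)$ rounds, each consisting of $O(k)$ independent classical factor problems, suffice to find a general factor or, more generally, a subgraph of minimum deficiency.
Consequently, the problem is in RNC and in quasi-NC, and its decision version is in NC if and only if perfect matching is.
It can also be solved in randomized $k\,m^{1+o(1)}$ time on graphs with $m$ edges.
Under a standard hypothesis on directed cycle detection, we prove that this running time is optimal up to a subpolynomial factor for $k\le\sqrt m$.
The upper bound on rounds and queries holds for arbitrary jump systems, where the previous bound was a quadratic number of queries.
\end{abstract}

\section{Introduction}

\subsection{General Factors and Matchings}

Most tractable problems on degree-constrained subgraphs are solved by a reduction to matching.
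The \emph{general factor problem} of Lov\'asz~\cite{Lovasz72} is a notable exception.
Its input is a graph $G=(V,E)$ with a non-empty list $B(v)\subseteq\{0,1,\dots,d_E(v)\}$ at each vertex, where $d_F(v)$ is the degree of $v$ in an edge set $F$.
The task is to find a \emph{$B$-factor}, that is, a set $F\subseteq E$ with $d_F(v)\in B(v)$ for all $v\in V$.
More generally, we may minimize the \emph{deficiency} $\sum_{v\in V}\dist(d_F(v),B(v))$, where $\dist(a,T):=\min_{b\in T}|a-b|$.
We write $n:=|V|$ and $m:=|E|$, and we assume that $G$ has no isolated vertex.

A \emph{gap} of a list is a maximal run of missing integers between two of its members.
Gaps of length two make the problem NP-hard~\cite{Lovasz72,Cornuejols88}, so \emph{we assume throughout that every gap has length one}.
For this case, Lov\'asz~\cite{Lovasz72} developed a structure theory, Cornu\'ejols~\cite{Cornuejols88} found a polynomial-time algorithm, and Seb\H{o}~\cite{Sebo93} gave a good characterization.
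Dudycz and Paluch~\cite{DP18} solved the weighted version, and Kobayashi~\cite{Kobayashi22} simplified their analysis in the setting of jump systems.

Following~\cite{Sebo26}, we call a list \emph{classical} if it is an \emph{interval} $\{a,a+1,\dots,b\}$ or a \emph{parity interval} $\{a,a+2,\dots,b\}$.
Classical lists can be simulated by matching gadgets, and Shao and \v{Z}ivn\'y~\cite{SZ23} proved that no other list can.
The smallest non-classical lists are $\{0,1,3\}$ and $\{0,2,3\}$.
Thus, results on matching do not carry over automatically, and two questions arise.

The first concerns parallel computation.
Perfect matching has been known to be in RNC since the 1980s~\cite{KUW86,MVV87}, and it is also in quasi-NC~\cite{ST17}.
Is the same true of the general factor problem?
The algorithms known to us perform one local improvement at a time, and may need linearly many of them.

The second concerns the running time.
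Perfect matchings and $f$-factors can now be found in randomized $m^{1+o(1)}$ time~\cite{OpenAI26}.
In contrast, the recent algorithm of Seb\H{o}~\cite{Sebo26} for general factors solves $(2n+1)n$ parity factor problems.
Can general factors be found in almost-linear time, and if not, what is the price of a non-classical list?
To our knowledge, both questions have remained open.

\subsection{Jump System Deficiency}

As in~\cite{Kobayashi22,Sebo26}, we work with the set of degree sequences instead of the graph.
For $x,y\in\Z^V$, an \emph{$(x,y)$-step} is a vector $s\in\Z^V$ with $\|s\|_1=1$ and $\|x+s-y\|_1<\|x-y\|_1$.
A \emph{jump system}~\cite{BC95} is a non-empty set $J\subseteq\Z^V$ with the following property.
\begin{description}
\item[(JUMP)] If $x,y\in J$, $s$ is an $(x,y)$-step, and $x+s\notin J$, then $x+s+s'\in J$ for some $(x+s,y)$-step $s'$.
\end{description}
The set $\{d_F\mid F\subseteq E\}$ is a jump system~\cite{BC95}.
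For a direct product $S=\prod_{v\in V}S(v)$ of non-empty finite sets of integers, define
\[
\delta_S(x):=\sum_{v\in V}\dist(x(v),S(v)),\qquad \mu(S):=\min_{x\in J}\delta_S(x).
\]
We call $S$ \emph{classical} if every $S(v)$ is classical. We consider the following problem.

\medskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\textsc{Jump System Deficiency}\\[2pt]
\textbf{Input:} A jump system $J\subseteq\Z^V$, given by an oracle that returns $\mu(S)$ for any classical $S$, and a product $B=\prod_{v\in V}B(v)$ of non-empty finite lists whose gaps have length one.\\[2pt]
\textbf{Task:} Find a classical $I\subseteq B$ with $\mu(I)=\mu(B)$, together with this value.
}}
\medskip

A \emph{round} is a set of queries that are all chosen before any of them is answered.
We denote by $K$ the set of elements $v\in V$ for which $B(v)$ is not classical, and we put $k:=|K|$.

\subsection{Our Contribution: Halving the Gap in Two Rounds}

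Our main result is the following.

\begin{theorem}\label{thm:main}
For $k\ge1$, \textsc{Jump System Deficiency} can be solved deterministically in $2\lfloor\log_2k\rfloor+4$ rounds, each with at most $2k+1$ queries.
\end{theorem}

The closest earlier result is the bound of $(2n+1)n$ oracle calls in~\cite{Sebo26}, which also holds for all jump systems.
The oracle there is used only for products of parity intervals, while ours also accepts intervals.
For graphs, both oracles are matching computations, and we obtain the following.

\begin{theorem}\label{thm:graph}
For the general factor problem with $k$ non-classical lists, the following hold.
\begin{enumerate}
\item[(1)] The minimum deficiency can be computed in NC with $O(\log(k+2))$ rounds of queries to an oracle that decides whether a graph has a perfect matching. An edge set of minimum deficiency can be found in RNC$^3$ and in quasi-NC.
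\item[(2)] An edge set of minimum deficiency can be found, with high probability, in $(k+1)\,m^{1+o(1)}$ time.
\end{enumerate}
\end{theorem}

Part (1) answers the first question.
Since perfect matching is a special case, it also shows that the existence of a $B$-factor can be decided in NC if and only if the existence of a perfect matching can.
Part (2) gives a running time of $n\,m^{1+o(1)}$ on all instances.

We also show that the factor $k$ in (2) is needed, assuming the following hypothesis from fine-grained complexity (see~\cite{LVW18,AHRVW19,DV20}). It is usually called the $k$-Cycle Hypothesis.
\begin{description}
\item[(CYCLE)] For every $\varepsilon>0$ there is an integer $\ell\ge3$ such that no randomized algorithm detects a directed cycle of length $\ell$ in digraphs with $m$ arcs in $O(m^{2-\varepsilon})$ time.
\end{description}

\begin{theorem}\label{thm:lower}
The following hold for deciding whether a simple bipartite graph has a $B$-factor.
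\begin{enumerate}
\item[(1)] Assume (CYCLE), and let $0<\alpha\le1/2$ and $\varepsilon>0$. No randomized algorithm solves the instances with at most $m$ edges and at most $m^\alpha$ non-classical lists in $O(m^{1+\alpha-\varepsilon})$ time.
\item[(2)] Triangle detection in an $n$-vertex graph reduces in $O(n^2)$ time to one instance with $O(n)$ vertices.
\end{enumerate}
\end{theorem}

Under (CYCLE), this answers the second question.
General factors cannot be found in almost-linear time, and for $k=m^\alpha\le\sqrt m$ the optimal exponent is exactly $1+\alpha$.

Our starting point is the scheme of Dudycz and Paluch~\cite{DP18} as analyzed by Kobayashi~\cite{Kobayashi22}.
One cuts each list into parity intervals, selects one of them at each element, and leaves the resulting problem to an oracle.
Changing the selection at up to two elements then closes a fixed fraction of the gap to the optimum.
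That fraction is only inverse polynomial.
We show that, for the deficiency, one can change the selection at many elements simultaneously and close \emph{half} of the gap (Lemma~\ref{lem:halve}).
The new selection is read off from the optimal values of a chain of relaxations, although the optimal vectors of these relaxations may violate the lists.

Several ingredients have precedents.
Testing the neighboring parity intervals of a single element, and the optimality criterion obtained when all tests fail, go back to Cornu\'ejols and Seb\H{o}~\cite{Cornuejols88,Sebo26}.
Lemma~\ref{lem:nested} is a variant of the results of Lov\'asz~\cite{Lovasz97} on the points of a jump system closest to nested boxes.
Evaluating all prefixes of a sequence in one round is the standard way to find a matroid base with a rank oracle; see~\cite{KUW88}.
In Theorem~\ref{thm:lower}, we saturate all irrelevant terminals by direct edges, a device used in lower bounds for flow and connectivity problems~\cite{AVY18,HLSW23}.

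\subsection{Organization}

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:algorithm} presents the algorithm and derives Theorem~\ref{thm:main} from two lemmas, which are proved in Section~\ref{sec:key}.
Theorems~\ref{thm:graph} and~\ref{thm:lower} are proved in Sections~\ref{sec:graph} and~\ref{sec:lower}, respectively.
Section~\ref{sec:conclusion} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

We write $\Opt(S):=\{x\in J\mid\delta_S(x)=\mu(S)\}$.
A step changes $\delta_S$ by at most one, and $S\subseteq S'$ implies $\delta_{S'}\le\delta_S$.

For $v\in K$, let $H(v)$ be the interval from $\min B(v)$ to $\max B(v)$, and let $\pi_v(a)$ be the point of $H(v)$ nearest to $a\in\Z$.
For a product $S$ and a set $U\subseteq K$, let $S^U$ be the product obtained by replacing $S(v)$ with $H(v)$ for every $v\in U$.

Cut $B(v)$ between any two consecutive integers that both belong to it.
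The pieces are parity intervals, which we call the \emph{blocks} of $B(v)$; they are the maximal parity intervals of~\cite{Kobayashi22}.
For example, the blocks of $\{0,2,3,4,6\}$ are $\{0,2\}$, $\{3\}$, and $\{4,6\}$.
Each $a\in H(v)$ lies between the minimum and the maximum of exactly one block, which we denote by $\blk_v(a)$.
The distance from $a$ to $\blk_v(a)$ is $0$ if $a\in B(v)$, and $1$ otherwise.

A product $I$ is \emph{admissible} if $I(v)=B(v)$ for $v\notin K$ and $I(v)$ is a parity interval contained in $B(v)$ for $v\in K$.
It is a \emph{selection} if, in addition, $I(v)$ is a block for every $v\in K$.
If $I$ is admissible, then $I^U$ is classical for every $U\subseteq K$.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item[(i)] Let $T$ be a list whose gaps have length one. If $\dist(b,T)<\dist(a,T)$, then moving $a$ one unit toward $b$ decreases its distance to $T$.
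\item[(ii)] If $\emptyset\ne T\subseteq H(v)$, then $\dist(a,T)=\dist(a,H(v))+\dist(\pi_v(a),T)$.
\item[(iii)] A unit move of $a$ that changes $\dist(a,H(v))$ leaves $\pi_v(a)$ unchanged. Hence it changes $\dist(a,T)$ by the same amount for every non-empty $T\subseteq H(v)$.
\end{enumerate}
\end{observation}

To see (i), note that $a\notin T$.
So either both neighbors of $a$ are in $T$, or $a$ lies beyond an end of $T$ and $b$ is in the direction of $T$.
Parts (ii) and (iii) are immediate.
By (ii), every admissible $I$ satisfies
\begin{equation}\label{eq:gain}
\delta_{I^U}(x)=\delta_I(x)-\sum_{v\in U}\dist\big(\pi_v(x(v)),I(v)\big).
\end{equation}

Let $I$ be a selection.
An element $v\in K$ is \emph{open upward} if $\max I(v)<\max B(v)$ and some $x\in\Opt(I)$ has $x(v)>\max I(v)$.
In this case, $\max I(v)+1\in B(v)$ by the definition of blocks.
Being \emph{open downward} is defined symmetrically, and $v$ is \emph{open} if it is open in at least one direction.

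\begin{lemma}\label{lem:test}
For a selection $I$, all open elements and their directions can be determined in one round of at most $2k+1$ queries.
\end{lemma}

\begin{proof}
Let $v\in K$ satisfy $u:=\max I(v)<\max B(v)$, and let $S$ be obtained from $I$ by replacing $I(v)$ with $\{u+1\}$.
If $x(v)>u$, then $\delta_S(x)=\delta_I(x)-1$. Otherwise, $\delta_S(x)\ge\delta_I(x)+1$.
Thus, $v$ is open upward if and only if $\mu(S)<\mu(I)$.
The downward test is symmetric.
\end{proof}

\section{Algorithm and Correctness}\label{sec:algorithm}

The algorithm is built from one procedure, \textsc{Shift}, which takes a single round.
It receives an admissible $I$ and distinct elements $v_1,\dots,v_p\in K$, each labeled \emph{up} or \emph{down}.
It puts $U_j:=\{v_1,\dots,v_j\}$ and queries $\mu(I^{U_j})$ for $j=0,1,\dots,p$.
Then it computes, for $j=1,\dots,p$,
\[
r_j:=\mu(I^{U_{j-1}})-\mu(I^{U_j})\ge0,\qquad
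t_j:=\begin{cases}\max I(v_j)+r_j&\text{if $v_j$ is labeled up,}\\ \min I(v_j)-r_j&\text{if $v_j$ is labeled down.}\end{cases}
\]
It returns the product $I'$ obtained from $I$ by replacing each $I(v_j)$ with $\blk_{v_j}(t_j)$.
We will show that $t_j\in H(v_j)$ in every call made by Algorithm~\ref{alg:main}, so that $I'$ is well defined.

\begin{algorithm}
\KwInput{$B$ and the oracle for $J$.}
\KwOutput{A selection $I$ with $\mu(I)=\mu(B)$, and this value.}
Set $I(v)\gets\{\min B(v)\}$ for $v\in K$ and $I(v)\gets B(v)$ for $v\notin K$\;
Apply \textsc{Shift} to $I$ and all elements of $K$, labeled up, and replace $I$ with the result\;
\For{$\lfloor\log_2k\rfloor+1$ {\rm iterations}}{
  Find the open elements, and label each with a direction in which it is open\;
  Apply \textsc{Shift} to $I$ and these elements, in any order, and replace $I$ with the result\;
}
\Return{$I$ {\rm and} $\mu(I)$}
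\caption{Algorithm for \textsc{Jump System Deficiency}}\label{alg:main}
\end{algorithm}

The correctness rests on the following two lemmas, of which the second is the key.

\begin{lemma}\label{lem:init}
The call in line 2 is well defined and returns a selection $I'$ with $\mu(I')\le\mu(B)+k$.
\end{lemma}

\begin{lemma}\label{lem:halve}
Let $I$ be a selection, and let $U$ be the set of its open elements, each labeled with a direction in which it is open.
Then \textsc{Shift}, applied to $I$ and any ordering of $U$, is well defined and returns a selection $I'$ such that
\[
\text{\rm (a)}\quad \mu(I')\le\frac{\mu(I)+\mu(I^U)}{2}
\qquad\text{and}\qquad
\text{\rm (b)}\quad \mu(I^U)\le\mu(B).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every selection $I$ is contained in $B$, so $\mu(I)-\mu(B)$ is a non-negative integer.
It is at most $k$ after line 2 by Lemma~\ref{lem:init}.
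By Lemma~\ref{lem:halve}, each iteration reduces it to at most half of its value.
After $\lfloor\log_2k\rfloor+1$ iterations, it is less than one, and hence it is zero.

Lines 2 and 6 take one round each, and an iteration takes two rounds by Lemma~\ref{lem:test}.
No round has more than $2k+1$ queries.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:init} and~\ref{lem:halve}}\label{sec:key}

\subsection{Common Optima of Nested Relaxations}

In this subsection, $I$ is admissible and $U\subseteq K$.
We say that $x$ and $x'$ \emph{match on $U$} if $\pi_v(x(v))=\pi_v(x'(v))$ for all $v\in U$.

\begin{claim}\label{clm:step}
Let $x\in\Opt(I)\cap\Opt(I^U)$, let $y\in J$, and let $s$ be an $(x,y)$-step that decreases $\delta_{I^U}$.
Then there is $x'\in\Opt(I)\cap\Opt(I^U)$ that matches $x$ on $U$ and satisfies $\|x'-y\|_1<\|x-y\|_1$.
\end{claim}

\begin{proof}
The step $s$ also decreases $\delta_I$, and $x+s$ matches $x$ on $U$.
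This is clear if $s$ changes a coordinate outside $U$, and it follows from Observation~\ref{obs:basic}(iii) otherwise.

Since $x$ is optimal, $x+s\notin J$.
By (JUMP), there is an $(x+s,y)$-step $s'$ with $x':=x+s+s'\in J$.
Again by the optimality of $x$, the step $s'$ increases both $\delta_I$ and $\delta_{I^U}$ by exactly one.
Hence $x'\in\Opt(I)\cap\Opt(I^U)$.
If $s'$ changes a coordinate $w\in U$, then it increases the distance to $H(w)$, so it preserves the value of $\pi_w$.
Thus, $x'$ matches $x$ on $U$.
\end{proof}

\begin{lemma}\label{lem:nested}
Let $x_0\in\Opt(I)\cap\Opt(I^U)$, let $v\in K\setminus U$, and put $U':=U\cup\{v\}$.
Then there is $x\in\Opt(I)\cap\Opt(I^{U'})$ that matches $x_0$ on $U$ and satisfies
\[
\dist\big(\pi_v(x(v)),I(v)\big)=\mu(I^U)-\mu(I^{U'}).
\]
\end{lemma}

\begin{proof}
Fix $y\in\Opt(I^{U'})$.
Among the vectors in $\Opt(I)\cap\Opt(I^U)$ that match $x_0$ on $U$, let $x$ be one that is closest to $y$ in the $\ell_1$-norm.

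Suppose that $\delta_{I^{U'}}(y)<\delta_{I^{U'}}(x)$.
Then $y(w)$ is closer to $I^{U'}(w)$ than $x(w)$ is, for some $w$.
By Observation~\ref{obs:basic}(i), the $(x,y)$-step $s$ at $w$ decreases $\delta_{I^{U'}}$.
It also decreases $\delta_{I^U}$: this is clear for $w\ne v$, and it follows from Observation~\ref{obs:basic}(iii) for $w=v$.
Now Claim~\ref{clm:step} contradicts the choice of $x$.

Therefore, $x$ is optimal for both $I^U$ and $I^{U'}$, and the displayed equality follows from~(\ref{eq:gain}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
Let $I$ be the product in line 1.
Starting from a vector in $\Opt(I)$, apply Lemma~\ref{lem:nested} to $v_1,\dots,v_k$ in turn.
Each application preserves the values of $\pi$ at the earlier elements.
Hence we obtain $x\in\Opt(I^K)$ with $\dist(\pi_{v_j}(x(v_j)),I(v_j))=r_j$ for all $j$.

Since $I(v_j)=\{\min H(v_j)\}$, this means that $\pi_{v_j}(x(v_j))=t_j$.
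In particular, $t_j\in H(v_j)$.
As $\dist(t_j,I'(v_j))\le1$, Observation~\ref{obs:basic}(ii) gives
\[
\mu(I')\le\delta_{I'}(x)\le\delta_{I^K}(x)+k=\mu(I^K)+k\le\mu(B)+k,
\]
where the last inequality uses $B\subseteq I^K$.
\end{proof}

\subsection{Moving a Violation to the End of a Block}

When $I(v)$ is a block, the vector given by Lemma~\ref{lem:nested} may have its $v$-entry in a gap of $I(v)$.
Such a vector gains from the relaxation, but it would not gain from a different block.
The next lemma moves this entry past the end of the block, and keeps all other violations where they are.

\begin{lemma}\label{lem:move}
Let $I$ be admissible, $v\in K$, and $u:=\max I(v)$.
Suppose that some vector in $\Opt(I)$ has its $v$-entry greater than $u$.
Then, for every $x\in\Opt(I)$ with $x(v)\notin I(v)$, there is $z\in\Opt(I)$ such that
\begin{enumerate}
\item[(i)] $z(v)=\max\{x(v),u+1\}$ and $\dist(z(v),I(v))=\dist(x(v),I(v))$, and
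\item[(ii)] for every $w\ne v$, either $z(w)=x(w)$, or both $z(w)$ and $x(w)$ belong to $I(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the vectors $z\in\Opt(I)$ with $z(v)>u$, choose one that is closest to $x$ in the $\ell_1$-norm.
We first show that
\begin{equation}\label{eq:nostep}
\text{no $(z,x)$-step $s$ with $(z+s)(v)>u$ decreases $\delta_I$.}
\end{equation}
If such a step $s$ exists, then $z+s\notin J$, so $z':=z+s+s'\in J$ for some $(z+s,x)$-step $s'$.
The step $s'$ must increase $\delta_I$, and hence $z'\in\Opt(I)$.
Lowering the $v$-entry of $z+s$ would decrease $\delta_I$, because $(z+s)(v)>u$.
Thus $z'(v)>u$, which contradicts the choice of $z$.

Next, we compare $z$ and $x$ coordinate by coordinate.
Let $w\ne v$ satisfy $z(w)\notin I(w)$ and $z(w)\ne x(w)$.
By (\ref{eq:nostep}), moving $z(w)$ one unit toward $x(w)$ does not bring it closer to $I(w)$.
So $z(w)$ is not in a gap of $I(w)$.
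It therefore lies beyond an end of $I(w)$, and $x(w)$ lies farther out on the same side.
It follows that
\[
\dist(z(w),I(w))\le\dist(x(w),I(w))\qquad\text{for every }w\ne v,
\]
and that equality holds only in the two cases listed in (ii).

At $v$, (\ref{eq:nostep}) shows that $z(v)=u+1$ or $z(v)\le x(v)$.
Since $x(v)\notin I(v)$, we have $\dist(z(v),I(v))\le\dist(x(v),I(v))$ in both cases.

As $\delta_I(z)=\delta_I(x)$, all these inequalities are equalities.
This proves (ii) and the second half of (i).
If $x(v)>u$, then the equality at $v$ gives $z(v)=x(v)$.
Otherwise, $z(v)>x(v)$, and so $z(v)=u+1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:halve}}

Let $I$ and $U=\{v_1,\dots,v_p\}$ be as in the lemma.
For $0\le j\le p$, we call a vector $x\in\Opt(I)$ \emph{$j$-good} if, for every $i\le j$,
\[
\pi_{v_i}(x(v_i))\in I(v_i)\ \text{ when } r_i=0,
\qquad
\pi_{v_i}(x(v_i))=t_i\ \text{ when } r_i>0.
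\]
In either case, $\dist(\pi_{v_i}(x(v_i)),I(v_i))=r_i$.
So (\ref{eq:gain}) gives $\delta_{I^{U_j}}(x)=\mu(I)-\sum_{i\le j}r_i=\mu(I^{U_j})$.
That is, every $j$-good vector belongs to $\Opt(I)\cap\Opt(I^{U_j})$.

\begin{claim}\label{clm:good}
There is a $p$-good vector.
\end{claim}

\begin{proof}
Every vector in $\Opt(I)$ is $0$-good.
Suppose that there is a $(j-1)$-good vector, and write $v:=v_j$.
By Lemma~\ref{lem:nested}, there is a $(j-1)$-good vector $x$ with
\begin{equation}\label{eq:rj}
\dist\big(\pi_v(x(v)),I(v)\big)=r_j.
\end{equation}
If $r_j=0$, then $x$ is $j$-good.
Assume that $r_j>0$, so that $x(v)\notin I(v)$.
By symmetry, we may assume that $v$ is labeled up.
Put $u:=\max I(v)$, and recall that $u+1\in B(v)$.

If $x(v)>u$, then $\pi_v(x(v))>u$, and (\ref{eq:rj}) gives $\pi_v(x(v))=u+r_j=t_j$.
Hence $x$ is $j$-good.

If $x(v)\le u$, we apply Lemma~\ref{lem:move}, which is possible because $v$ is open upward.
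The resulting vector $z$ has $z(v)=u+1$, and so $\dist(x(v),I(v))=1$ by part (i).
Then (\ref{eq:rj}) and Observation~\ref{obs:basic}(ii) give $r_j=1$, and hence $z(v)=t_j$.
By part (ii) of Lemma~\ref{lem:move}, for each $i<j$, either $z(v_i)=x(v_i)$, or both entries are in $I(v_i)$, in which case $r_i=0$.
Thus, $z$ is $j$-good.
\end{proof}

\noindent\textbf{Proof of (a).}
Let $x$ be a $p$-good vector, and put
\[
e_j:=\dist\big(\pi_{v_j}(x(v_j)),I'(v_j)\big).
\]
We check that $I'(v_j)$ is well defined and that $e_j\le r_j/2$.
\begin{itemize}
\item If $r_j=0$, then $t_j\in I(v_j)$. So $I'(v_j)=I(v_j)$ and $e_j=0$.
\item If $r_j=1$, then $\pi_{v_j}(x(v_j))=t_j\in B(v_j)$, because $v_j$ is open in the direction of its label. So $e_j=0$.
\item If $r_j\ge2$, then $\pi_{v_j}(x(v_j))=t_j\in H(v_j)$. So $e_j\le1$.
\end{itemize}
By Observation~\ref{obs:basic}(ii), we obtain
\[
\mu(I')\le\delta_{I'}(x)=\delta_{I^U}(x)+\sum_{j=1}^pe_j\le\mu(I^U)+\frac12\sum_{j=1}^pr_j=\frac{\mu(I)+\mu(I^U)}2 .
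\]

\noindent\textbf{Proof of (b).}
Fix $y\in\Opt(B)$.
The set $\Opt(I)\cap\Opt(I^U)$ is non-empty by Claim~\ref{clm:good}.
Let $x$ be a member of it that is closest to $y$ in the $\ell_1$-norm.
An element $w\in K\setminus U$ is not open, so one of the following holds:
\begin{enumerate}
\item[(A)] $\min I(w)\le x(w)\le\max I(w)$;
\item[(B)] $x(w)\notin H(w)$, and the end of $H(w)$ nearest to $x(w)$ belongs to $I(w)$.
\end{enumerate}
In both cases, $\dist(x(w),B(w))=\dist(x(w),I(w))$.
The products $B^U$ and $I^U$ coincide outside $K\setminus U$, and hence $\delta_{B^U}(x)=\delta_{I^U}(x)=\mu(I^U)$.

Suppose that $\delta_{B^U}(y)<\delta_{B^U}(x)$.
By Observation~\ref{obs:basic}(i), some $(x,y)$-step $s$ decreases $\delta_{B^U}$.
Let $w$ be the coordinate that it changes.
We claim that $s$ also decreases $\delta_{I^U}$.
This is clear if $w\notin K\setminus U$.
Otherwise, $x(w)\notin B(w)$.
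In case (A), both neighbors of $x(w)$ then belong to $I(w)$.
In case (B), the step moves toward $H(w)$, and hence toward $I(w)$.
This proves the claim, and Claim~\ref{clm:step} now contradicts the choice of $x$.

Therefore, $\mu(I^U)=\delta_{B^U}(x)\le\delta_{B^U}(y)\le\delta_B(y)=\mu(B)$. \qed

\section{Application to the General Factor Problem}\label{sec:graph}

In this section, $J=\{d_F\mid F\subseteq E\}$.
An \emph{$f$-factor} is an edge set whose degree at every vertex $v$ is exactly $f(v)$.
We use the following known results.
\begin{enumerate}
\item[(F1)] Finding an $f$-factor, or deciding that one exists, reduces to the same task for perfect matchings by a local gadget of polynomial size~\cite{Tutte54}. The gadget can be built in NC.
\item[(F2)] Deciding whether a graph has a perfect matching, and finding one, are in RNC$^2$~\cite{MVV87} and in quasi-NC~\cite{ST17}.
\item[(F3)] For a simple graph with $N$ vertices and $M$ edges, a randomized algorithm decides whether an $f$-factor exists, and finds one if so, in $(N+M)^{1+o(1)}$ time with probability at least $2/3$~\cite{OpenAI26}.
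\end{enumerate}
The oracle is implemented by standard gadgets. We spell them out because their size matters.

\begin{lemma}\label{lem:oracle}
Let $S$ be classical with $S(v)\subseteq\{0,\dots,d_E(v)\}$ for all $v$, and let $\tau\in\{0,\dots,2m\}$.
In $O(m)$ time, and also in NC, we can construct a simple graph $G'$ of size $O(m)$ and a function $f$ such that $G'$ has an $f$-factor if and only if $\mu(S)\le\tau$.
From an $f$-factor, we can read off a set $F\subseteq E$ with $\delta_S(d_F)\le\tau$.
\end{lemma}

\begin{proof}
First, add a vertex $h$ with list $\{0,1,\dots,\tau\}$.
Join each $v\in V$ to $h$ by $d_E(v)$ parallel edges, and by $d_E(v)$ paths of length two whose middle vertices have list $\{1\}$.
Give $v$ the list $\{a+d_E(v)\mid a\in S(v)\}$.
Suppose that a factor contains $F\subseteq E$, uses $a_v$ of the parallel edges at $v$, and uses the edge incident to $h$ on $b_v$ of the paths at $v$.
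Then the conditions at $V$ and $h$ read
\[
d_F(v)+a_v-b_v\in S(v)\quad(v\in V),\qquad\sum_{v\in V}(a_v+b_v)\le\tau .
\]
Since $\dist(d_F(v),S(v))\le d_E(v)$, they can be met for a given $F$ if and only if $\delta_S(d_F)\le\tau$.

All lists are now classical.
Add a vertex $g$.
For every other vertex $w$, whose list has minimum $a$ and maximum $b$, put $f(w):=b$.
Add $b-a$ parallel edges $wg$ if the list is an interval, and add $(b-a)/2$ loops at $w$ otherwise.
The new edges can raise the degree of $w$ to $f(w)$ exactly when its old degree is in its list.

Let $\Delta$ be the number of edges at $g$.
Choose $f(g)\in\{\Delta,\Delta+1\}$ with the parity of $\sum_{w\ne g}f(w)$, and add $\lfloor f(g)/2\rfloor$ loops at $g$.
If all other vertices have their prescribed degrees, then the degree of $g$ has the parity of $f(g)$, so the loops can raise it to $f(g)$.

Finally, replace every edge and loop with a path of length three whose two inner vertices have $f=1$.
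A factor uses either both end edges of such a path or neither.
The resulting graph is simple and has size $O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Run Algorithm~\ref{alg:main}; if $k=0$, simply take $I=B$ and query $\mu(I)$.
Every query $S$ satisfies the assumption of Lemma~\ref{lem:oracle}, and $\mu(S)\le2m$.
At the end, find an $f$-factor for $S=I$ and $\tau=\mu(I)$.
It gives a set $F$ with $\delta_B(d_F)\le\delta_I(d_F)\le\mu(I)=\mu(B)$, so $F$ has minimum deficiency.

For (1), we answer a query by testing all values of $\tau$ in parallel, using Lemma~\ref{lem:oracle} and (F1).
The work between rounds consists of comparing and adding integers and looking up blocks, and can be done in NC$^2$.
There are $O(\log(k+2))$ rounds, so the remaining claims follow from (F2).
In the randomized case, we repeat each test independently $O(\log m)$ times in parallel to make the total error probability small.

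For (2), we answer a query by binary search on $\tau$, using Lemma~\ref{lem:oracle} and $O(\log m)$ repetitions of (F3) for each test.
There are $O(k\log(k+2)+1)$ queries and $k\le2m$.
The total time is therefore $(k+1)\,m^{1+o(1)}$.
\end{proof}

\section{Conditional Lower Bounds}\label{sec:lower}

The running time of our algorithm is dominated by the separate tests of Lemma~\ref{lem:test}.
We now show that each non-classical list can encode its own reachability question.

\begin{lemma}\label{lem:reach}
Let $D=(W,A)$ be a simple digraph, let $P\subseteq W$, and let $\emptyset\ne X_i\subseteq W$ and $Y_i\subseteq P$ for $i=1,\dots,q$.
In time linear in its size, we can construct a simple bipartite instance $(G,B)$ with
\[
O(|W|+q)\ \text{vertices},\qquad O\Big(|W|+|A|+q(|P|+1)+\sum_i|X_i|\Big)\ \text{edges},
\]
and at most $q$ non-classical lists, such that $G$ has a $B$-factor if and only if $D$ has a directed path from $X_i$ to $Y_i$ for some $i$.
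\end{lemma}

\begin{proof}
The graph $G$ consists of the following parts.
\begin{itemize}
\item For each $w\in W$, there are vertices $w^-$ and $w^+$ with list $\{1\}$, joined by an edge. For each arc $(w,w')\in A$, there is an edge between $w^+$ and $w'^-$.
\item For each $w\in P$, there is a \emph{port} $c_w$ adjacent to $w^+$. There is also one spare port $c_*$. Every port has list $\{1\}$.
\item A vertex $h$ is adjacent to all ports. Its list consists of the integers in $\{0,\dots,|P|+1\}$ that have the parity of $|P|$.
\item For each $i$, let $Q_i$ consist of the ports $c_w$ with $w\in P\setminus Y_i$, together with $c_*$ if this is needed to make $|Q_i|$ even. A vertex $z_i$ is adjacent to all ports in $Q_i$ and to $w^-$ for all $w\in X_i$. Its list is
\[
\{0,2,4,\dots,|Q_i|\}\cup\{|Q_i|+1\}.
\]
\end{itemize}
One side $L$ of the bipartition consists of $h$ and all $z_i$ and $w^+$.
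The other side $R$ consists of the ports and all $w^-$.
All gaps have length one, and only the lists of the vertices $z_i$ can be non-classical.

Suppose that $w_1,\dots,w_r$ is a directed path with $w_1\in X_i$ and $w_r\in Y_i$.
Take the edges
\[
z_iw_1^-,\quad w_1^+w_2^-,\quad\dots,\quad w_{r-1}^+w_r^-,\quad w_r^+c_{w_r},
\]
and the edges $w^-w^+$ for all $w$ not on the path.
Take also all edges from $z_i$ to $Q_i$, and join the remaining ports to $h$.
Note that $c_{w_r}\notin Q_i$.
Then $z_i$ has degree $|Q_i|+1$, every other $z_j$ has degree $0$, and $h$ has degree $|P|-|Q_i|$.
So these edges form a $B$-factor.

Conversely, let $F$ be a $B$-factor.
Counting $F$ from the two sides gives
\[
\sum_id_F(z_i)+|W|+d_F(h)=|W|+|P|+1 .
\]
Hence $\sum_id_F(z_i)$ is odd, and so $d_F(z_i)=|Q_i|+1$ for some $i$.

Delete $w^-$ and $w^+$ whenever $w^-w^+\in F$.
Orient the remaining edges of $F$ from $L$ to $R$, and add an arc from $w^-$ to $w^+$ for every remaining $w$.
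In this digraph, each $w^-$ and $w^+$ has in-degree and out-degree one.
Each port has in-degree one and out-degree zero, and no arc enters $h$ or any $z_j$.
Thus, the arcs leaving $z_i$ start $|Q_i|+1$ paths that end in distinct ports.

One of these paths ends in a port outside $Q_i$.
Its first arc therefore goes to a vertex $w^-$ with $w\in X_i$, and it ends in a port $c_{w'}$ with $w'\in Y_i$.
It traces a directed path from $w$ to $w'$ in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(1) Suppose that such an algorithm exists, and fix $\ell\ge3$.
Consider a digraph with $m_0$ arcs and no isolated vertex.
As in color coding~\cite{AYZ95}, color its vertices independently and uniformly with $1,\dots,\ell$.
Let $D$ consist of the arcs from color $j$ to color $j+1$ for $1\le j<\ell$.
Call an arc $(y,x)$ \emph{closing} if $y$ has color $\ell$ and $x$ has color $1$.
A closing arc $(y,x)$ and a path from $x$ to $y$ in $D$ form a cycle of length $\ell$.
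Conversely, a fixed cycle of length $\ell$ takes this form with probability at least $\ell^{-\ell}$.

Split the closing arcs into $O(m_0^{1-\alpha})$ batches, each of size at most $\lceil m_0^\alpha\rceil$.
For a batch $(y_1,x_1),\dots,(y_q,x_q)$, apply Lemma~\ref{lem:reach} with $X_i=\{x_i\}$, $Y_i=\{y_i\}$, and $P=\{y_1,\dots,y_q\}$.
Since $\alpha\le1/2$, the instance has $O(m_0+q^2)=O(m_0)$ edges.
So, for some $m=O(m_0)$, it has at most $m$ edges and at most $m^\alpha$ non-classical lists.

Solve each instance $O(\log m_0)$ times and take the majority answer, and repeat the whole procedure for $O(\ell^\ell)$ colorings.
This detects a cycle of length $\ell$, with bounded error, in time
\[
O\big(m_0^{1-\alpha}\,(m_0^{1+\alpha-\varepsilon}+m_0)\log m_0\big)=O\big(m_0^{2-\min\{\varepsilon,\alpha\}/2}\big).
\]
The exponent does not depend on $\ell$, which contradicts (CYCLE).

(2) Let $G_0$ be a simple graph with $n$ vertices, none of them isolated.
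Let $W$ consist of two copies of its vertex set, and let $P$ be the second copy.
Put an arc from the first copy of $x$ to the second copy of $y$ whenever $x$ and $y$ are adjacent in $G_0$.
For each vertex $i$ of $G_0$, let $X_i$ and $Y_i$ be the first and second copies of its neighborhood.
There is a path from $X_i$ to $Y_i$ if and only if $i$ lies in a triangle.
The claim now follows from Lemma~\ref{lem:reach}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that the general factor problem is as parallelizable as perfect matching, up to a logarithmic number of rounds.
Sequentially, it can be solved at the cost of polylogarithmically many $f$-factor computations per non-classical list.
Under (CYCLE), the resulting running time is essentially optimal for up to $\sqrt m$ such lists.

Three questions remain.
First, for $k>\sqrt m$ our bounds do not meet: the lower bound stays at $m^{3/2-o(1)}$, while the upper bound is $k\,m^{1+o(1)}$.
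Second, we do not know whether the \emph{optimal} general factor problem of~\cite{DP18,Kobayashi22} is in RNC, even for unit weights.
Our argument does not cover it, because the exchange in Lemma~\ref{lem:move} may lose weight.
Finally, we do not know whether a constant number of rounds suffices in Theorem~\ref{thm:main}.

\end{document}
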